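# New bounds for the number of unit-perimeter triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $n$ points in the plane span $O(n^{42/19}(\log n)^{24/19})$ triangles of unit perimeter, improving the bound $O(n^{9/4+\varepsilon})$ of Goenka, Moore and White. We also improve their lower bound $\Omega(n^{4/3})$ by a factor $(\log\log n)^3$.

## 1. Introduction

Let $T(n)$ be the maximum number of non-degenerate triangles of unit perimeter spanned by $n$ points in the plane. Pach and Sharir proved $T(n)\ll n^{7/3}$ in [4] and $T(n)\ll n^{16/7}$ in [5]. To our knowledge, the best previous bounds are those of Goenka, Moore and White [2]:
$$n^{4/3}\ll T(n)\ll_\varepsilon n^{9/4+\varepsilon}.$$
Their upper bound uses the incidence theorem of Sharir and Zahl [6]. We improve both bounds.

**Theorem.** For all large $n$,
$$n^{4/3}(\log\log n)^3\ \ll\ T(n)\ \ll\ n^{42/19}(\log n)^{24/19}.$$

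The upper exponent drops from $2.25$ to $2.2105\ldots$. The lower exponent is unchanged, but the theorem shows that $T(n)/n^{4/3}\to\infty$.

The bound $n^{9/4+\varepsilon}$ rests on cutting $N$ ellipses into about $N^{3/2}$ pseudo-segments; see [10] for recent work on cutting circles and parabolas. With a cutting exponent $\nu$, that argument gives the exponent $2+(2\nu-2)/(6\nu-5)$. For general conics one must have $\nu\ge 4/3$ [9], and $\nu=4/3$ would give $20/9=2.222\ldots$. Our exponent is smaller than this.

**Idea of the upper bound.** Each vertex of a triangle lies on an ellipse whose foci are the other two vertices. We compare the spacing of the given points along these three ellipses and select a vertex $C$ at which the spacing is small. Consider the next three points on the ellipse through $C$. Any one of them determines the tangent direction at $C$ to high accuracy, and any two determine the curvature. Moving the other two vertices changes the direction and curvature by more than these errors. This restricts the possible triples of neighbours of $C$.

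Counting consecutive points is an idea used by Székely [8] and in the proximity method of Solymosi and Zahl [7]. We use polynomial partitioning [3] and the standard fact that the sets in a semialgebraic family have a bounded number of components. The lower bound is in the spirit of the Erdős–Purdy construction for triangles of equal area [1].

## 2. Moving one vertex

In Sections 2–5 we scale the perimeter to $2$. A *triangle* is a counterclockwise triple $\tau=(A,B,C)$ of non-collinear points with perimeter $2$. Its angles are $\alpha,\beta,\gamma$ and the opposite sides are $a,b,c$.

The *$C$-orbit* of $\tau$ consists of the triangles with the same $A$ and $B$. Along it, $C$ traces half of an ellipse with foci $A,B$. Since $\tan(\alpha/2)\tan(\beta/2)=1-c$, we can parametrize the orbit by the *time* $\log\tan(\alpha/2)\in\mathbb R$. Let $D_C$ be the derivative with respect to time. Define $A$-orbits, $B$-orbits, $D_A$ and $D_B$ cyclically. Then
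$$\begin{aligned}
D_A\beta&=\sin\beta,& D_B\gamma&=\sin\gamma,& D_C\alpha&=\sin\alpha,\\
D_A\gamma&=-\sin\gamma,& D_B\alpha&=-\sin\alpha,& D_C\beta&=-\sin\beta.
\end{aligned}\tag{1}$$
Reflecting the plane and exchanging the labels $A,B$ interchanges $D_A$ with $-D_B$, and reverses $D_C$. For a vertex $V$, the *$V$-window of radius $h$* about $\tau$ is the open time interval of radius $h$ about $\tau$ on its $V$-orbit.

Put
$$t=\tan\frac\gamma2,\qquad \lambda=\frac{\sin\gamma}2=\frac t{1+t^2},\qquad \zeta=\tan\frac{\alpha-\beta}2=\frac{a-b}{(a+b)t},$$
$$e=\frac c{a+b}=\sin\frac\gamma2\,\sqrt{1+\zeta^2},\qquad \eta=\sqrt{(1+t^2)(1+\zeta^2)}-2t=e\Big(t+\frac1t\Big)-2t.$$
We have used the law of tangents and Mollweide's formula. Note that $|t\zeta|<1$, and that $e$ is the eccentricity of the ellipse traced by $C$.

Let $\phi_a=\arg(C-B)$ and $\phi_b=\arg(A-C)$. The forward tangent direction and the curvature of this ellipse at $C$ are
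$$\theta=\phi_a+\frac{\pi-\gamma}2=\phi_b-\frac{\pi-\gamma}2,\qquad
\kappa=\frac12\Big(\frac1a+\frac1b\Big)\cos\frac\gamma2=\frac{\cos^3(\gamma/2)}{1-e}.\tag{2}$$

**Lemma 2.1.**

1. $D_A\theta=D_B\theta=\lambda$ and $D_C\theta=\lambda/e\le1$.
2. $D_A\log\kappa=-\lambda(\zeta+\eta)$ and $D_B\log\kappa=-\lambda(\zeta-\eta)$.
3. $D_C\log\kappa=3t^2\zeta\,D_C\theta$, and $|D_C\log\kappa|\le3t\lambda$.
4. Along every orbit, $\log t$ and $\log\lambda$ are $1$-Lipschitz in time.
5. The function $g=1-\cos\alpha-\cos\beta=\eta/\sqrt{(1+t^2)(1+\zeta^2)}$ satisfies $D_Ag\ge2\lambda^2$ and $D_Bg\le-2\lambda^2$.

*Proof.* Part 1 follows from (1) and (2), with $D_C\theta=(\sin\alpha+\sin\beta)/2$.

On an $A$-orbit, $a$ is constant. Differentiating $(1/a-1)(1/b-1)=\sin^2(\gamma/2)$ gives $D_A\log(1/b-1)=-2\lambda/t$. Hence
$$D_A\log\kappa=\lambda\Big(t-\frac{2a(1-b)}{t(a+b)}\Big).$$
Since $t^2=(1-a)(1-b)/(1-c)$, we also have
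$$t(a+b)(\zeta+\eta+t)=2(1-b)-2(1-c)t^2=2a(1-b).$$
This proves part 2 for $D_A$, and reflection gives it for $D_B$.

On a $C$-orbit, $e$ is constant, so $D_C\log\kappa=\frac32t(\sin\alpha-\sin\beta)$. Together with $|\sin\alpha-\sin\beta|\le\sin\gamma$, this gives part 3. Part 4 holds because $|D_V\gamma|\le\sin\gamma$ for each $V$.

Finally, $D_Ag=(\sin\gamma/c)^2\big(a(c-b)+b^2\big)$. The last factor is at least $(c-b)^2+b^2\ge c^2/2$ if $c\ge b$. It is at least $(b+c)(c-b)+b^2=c^2$ if $c<b$. Reflection completes part 5. ∎

**Lemma 2.2.** Four distinct points lie on only $O(1)$ ellipses of the form $\{X:|XA|+|XB|+|AB|=2\}$ with $0<|AB|<1$.

*Proof.* For an ellipse with semi-axes $p\ge q$, put $f=\sqrt{p^2-q^2}$. Our ellipses satisfy $p+f=1$ and $f>0$. Let
$$\Phi=\big(4p^2-(q^2+1)^2\big)\big(4q^2-(p^2+1)^2\big).$$
The second factor vanishes only for $p=q=1$. Thus $\Phi=0$ if and only if $f=|1-p|$.

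Suppose one of our ellipses, $Q_0=0$, contains the four points, where $Q_0$ has positive definite quadratic part. Let $Q_1$ be the product of the equations of the two diagonals of their convex quadrilateral. Every ellipse through the points has the form $Q_0+sQ_1=0$.

Let $M$ be the matrix of the quadratic part of this conic and $\Delta$ its $3\times3$ determinant. Then $p^2+q^2=-\Delta\operatorname{tr}M/(\det M)^2$ and $p^2q^2=\Delta^2/(\det M)^3$. So $\Phi$ is a rational function of $s$ of bounded degree. It suffices to show that it is not identically zero.

Suppose that it is. The quadratic part of $Q_1$ is indefinite, so $M$ is positive definite precisely on a bounded open interval containing $0$. At either endpoint, $M$ is singular and nonzero, so $q/p\to0$. The pencil contains at most one circle, so we can move from $0$ towards one endpoint without meeting a circle. On the way $|1-p|=f>0$, and hence $p<1$ by continuity. The area $\pi pq$ therefore tends to $0$. This is impossible, since each ellipse encloses the quadrilateral. ∎

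## 3. Finding a slow vertex

Fix a set $P$ of $n$ points. Let $\mathcal T$ be the set of triangles with vertices in $P$, and call its elements *members*. For a member $\tau$, let $d_V(j)$ be the time distance to the $j$-th nearest other member on its $V$-orbit, or $\infty$ if there is none.

The $V$-window of radius $d_V(j)$ contains at most $j$ members. Consequently:

> **(W)** A point of an orbit lies in the windows of radius $d_V(j)$ of at most $2j$ members of that orbit.

Indeed, among such members on one side of the point, the farthest has all the others in its window.

**Proposition 3.1.** For each $\varepsilon\in(0,1)$ there is an integer $K\ll_\varepsilon\log^2n$ such that at least $|\mathcal T|/6-O_\varepsilon(n^2\log^2n)$ members satisfy
$$d_C(5)\le\varepsilon\min\{1,d_A(K),d_B(K)\}.\tag{3}$$

We call these members *slow*. Write $I(y,\rho)$ for the closed arc of radius $\rho$ about $y\in\mathbb R/2\pi\mathbb Z$.

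**Lemma 3.2.** Let $Y'\subseteq Y$ be finite subsets of the circle, let $\mu$ be a finite measure, and let $m>0$ and $R\ge1$. Suppose each $y\in Y'$ is the centre of closed arcs $I_y\subseteq I'_y$ with
$$|I_y\cap Y|\le j,\quad |I'_y\cap Y|\ge j',\quad \mu(I_y)\ge m,\quad\mu(I'_y)\le Rm.$$
Then $|Y'|\ll Rj|Y|/j'$.

*Proof.* As in (W), each point lies in at most $2j$ arcs $I_y$. Fix one of the larger arcs $I'$. At most $2jR$ arcs $I_y$ lie inside $I'$, and at most $4j$ contain an endpoint of it. So $|I'\cap Y'|\le6jR$. A minimal subfamily of the larger arcs covering $Y'$ covers each point at most twice, so it has at most $2|Y|/j'$ arcs. ∎

*Proof of Proposition 3.1.* Constants may depend on $\varepsilon$. Let $J\ge5$ be an integer to be chosen, and put $K=J^2$. Call a member *sparse* if $d_V(J)\ge\varepsilon^2$ for all three $V$. Call it *tied* if, for some vertices $V\ne W$,
$$d_V(5)\le d_V(J)\le d_W(J)\le d_W(K)<d_V(5)/\varepsilon<1.\tag{4}$$
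If a member is neither sparse nor tied, choose $V$ minimizing $d_V(J)$. Then $d_V(5)<\varepsilon^2$, and $d_V(5)\le\varepsilon d_W(K)$ for both other vertices $W$. So one of its three cyclic relabellings is slow. It remains to count sparse and tied members.

Fix $C\in P$. Let $\mu$ be counting measure on the set of directions of the vectors $\pm(p-C)$, $p\in P\setminus\{C\}$. Let $L\ge3$ be a large constant depending on $\varepsilon$. Call $\rho>0$ a *growth radius* at an atom $\phi$ of $\mu$ if
$$\mu(I(\phi,L\rho))\ge2\mu(I(\phi,\rho/L)).$$
These masses lie between $1$ and $2n$. So the growth radii at $\phi$ meet only $O(\log n)$ dyadic intervals.

*Sparse members.* By relabelling, it suffices to count those whose largest angle is $\gamma$. Then $\rho=\pi-\gamma\le2\pi/3$ is the distance between $\phi_a$ and $\phi_b$. The arcs $I(\phi_a,\rho/L)$ and $I(\phi_b,\rho/L)$ are disjoint. Hence $\rho$ is a growth radius at the centre of whichever has smaller mass.

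Suppose this centre is $\phi_b$; the other case is symmetric. On a $B$-orbit $\phi_b$ is constant, so $\rho$ is confined to $O(\log n)$ dyadic intervals. Since $|D_B\rho|=\sin\rho\gg\rho$ for $\rho\le2\pi/3$, each corresponds to a time interval of length $O(1)$. Such an interval contains $O(J)$ sparse members. In total there are $O(Jn^2\log n)$ sparse members.

*Tied members.* By relabelling and reflection, it suffices to treat $(V,W)=(A,B)$. An $A$-orbit is parametrized injectively by $\phi_b$, and a $B$-orbit by $\phi_a$. In both cases the angular speed is $2\lambda$. Put $\rho=\lambda d_A(5)$. By (4) and Lemma 2.1(4), for $L$ large enough:

- on the $A$-orbit, $I(\phi_b,\rho/L)$ contains at most $5$ members and $I(\phi_b,L\rho)$ contains at least $J$;
- on the $B$-orbit, $I(\phi_a,\rho/L)$ contains at most $J$ members and $I(\phi_a,L\rho)$ contains at least $J^2$.

If $\rho$ is a growth radius at $\phi_b$, it lies in one of $O(\log n)$ dyadic intervals determined by the $B$-orbit. For each such interval, apply Lemma 3.2 on that orbit, with arc length as the measure.

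If $\rho$ is not a growth radius at $\phi_b$, apply Lemma 3.2 on the $A$-orbit with the measure $\mu$. Do this once for each of the $O(\log n)$ dyadic ranges of $\mu(I(\phi_b,\rho/L))$.

Each case accounts for a proportion $O(\log n/J)$ of the members of the orbit concerned. Taking $J$ to be a sufficiently large multiple of $\lceil\log n\rceil$, at most half of all members are tied. The proposition follows. ∎

## 4. Reading off direction and curvature

Consider the triangles with $\eta\ne0$ and $\theta\not\equiv0\pmod{2\pi}$, and regard $\theta$ as a number in $(0,2\pi)$. By (2) and Lemma 2.1, this excludes at most two points from each $A$-orbit and each $B$-orbit.

**Proposition 4.1.** There are an absolute constant $\varepsilon\in(0,1)$ and a partition of these triangles into finitely many semialgebraic *classes* with the following property. For each class $\Omega$ there are a real function $F$, smooth near $\Omega$, and partially defined real functions $\widehat\theta(C,C')$ and $\widehat F(C,C',C'')$, such that:

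**(a)** One of $D_AF,D_BF$ is positive throughout $\Omega$, and the other is negative throughout $\Omega$.

**(b)** Let $0<h\le1$, and suppose the $A$- and $B$-windows of radius $h$ about $\tau=(A,B,C)$ lie in $\Omega$. Let $C',C''$ be distinct positions reached by $C$ on its orbit after times in $(0,\varepsilon h]$. Then on each of the two windows, $\theta$ takes the value $\widehat\theta(C,C')$ and $F$ takes the value $\widehat F(C,C',C'')$.

The essential point is that $\widehat\theta$ and $\widehat F$ do not depend on $A$ or $B$.

*Proof.* Put $d=\varepsilon h$. We will first fix a small absolute constant $\eta_0$, and then $\varepsilon$. Implied constants never depend on $\varepsilon$.

For each of $\theta$ and $F$ we find a quantity $w=w(\tau)>0$ with two properties. On each window the function moves by $\gg wh$ in both directions from its value at $\tau$, and the estimate differs from that value by $O(wd)$. For small $\varepsilon$, (b) then follows from the intermediate value theorem. The classes are the common refinement of the case distinctions below and the signs of $\eta$ and $\zeta$.

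**The direction.** By Lemma 2.1, $\theta$ moves by $\gg\lambda h$ in both directions on each window. The arc traced by $C$ in time $d$ turns through an angle that is $O(\lambda d/e)$ and at most $\varepsilon$.

If $e\ge1/4$, put $\widehat\theta=\arg(C'-C)$. Then $\widehat\theta=\theta+O(\lambda d)$.

If $e<1/4$, the curvature along the arc is $1+O(e)$, by (2) and $\sin(\gamma/2)\le e$. Let $\ell\ll\lambda d/e$ be the arc length from $C$ to $C'$. Integrating the unit tangent gives
$$C'-C=\exp\big(i(\theta+\ell/2)\big)\big(2\sin(\ell/2)+O(e\ell^2)\big).$$
Thus $\widehat\theta=\arg(C'-C)-\arcsin(|CC'|/2)$ equals $\theta+O(e\ell)=\theta+O(\lambda d)$.

We take all estimated directions in $[0,2\pi)$. The windows avoid $\theta\equiv0$, so for small $\varepsilon$ the error bounds hold as real numbers, and not just modulo $2\pi$.

**A first curvature estimate.** Let $\widehat\kappa$ be the curvature of the circle through $C,C',C''$. Then
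$$\widehat\kappa\text{ is the curvature of the ellipse at some time in }[0,d].\tag{5}$$
To see this, view the elliptic and circular arcs as graphs over the chord joining the outer two points. This is possible because the elliptic arc turns through less than $\pi/2$. By Rolle's theorem their slopes agree at two points. The derivative of the sine of the slope angle of a graph is its signed curvature, so a second application gives (5).

**Case 1: $|\eta|\ge\eta_0$.** We can choose $\sigma$ from a fixed finite set so that
$$|\eta|-|\zeta-\sigma|\gg1+t.\tag{6}$$

- If $t\ge2$, then $|\zeta|<1/t$ and $|\eta|\ge t-1/t$. Take $\sigma=0$.
- If $t\le1/8$, then $\eta\ge\max(1,|\zeta|)-1/4$. Take $\sigma=1/2$ if $\zeta\ge0$, and $\sigma=-1/2$ otherwise.
- If $1/8<t<2$, then $|\zeta|<8$. Take a multiple of $\eta_0$ nearest to $\zeta$.

Make $\sigma$ constant on each class, and put
$$F=\log\kappa+\sigma\theta,\qquad \widehat F=\log\widehat\kappa+\sigma\widehat\theta(C,C').$$
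Then $D_AF=\lambda(\sigma-\zeta-\eta)$ and $D_BF=\lambda(\sigma-\zeta+\eta)$. By (6) these have constant opposite signs and size $\gg(1+t)\lambda$. By (5) and Lemma 2.1(3),(4), we have $\widehat F=F+O((1+t)\lambda d)$. So $w=(1+t)\lambda$ works.

**The region $|\eta|<\eta_0$.** The estimates above force $1/8<t<2$. Within time $1$ of $\tau$ on any orbit, we therefore have $t,\lambda,e\asymp1$, and $t,\zeta,\eta$ are bounded with bounded time derivatives. The $A$-window avoids $\eta=0$, so Lemma 2.1(5) gives
$$h\ll|\eta|.\tag{7}$$

**Case 2: $|\eta|<\eta_0$ and $|\zeta|\le0.9|\eta|$.** Put $F=\log\kappa$ and $\widehat F=\log\widehat\kappa$. The derivatives $D_AF,D_BF$ have constant opposite signs and size $\gg|\eta|$. By (7), $|\eta|$ stays at least half its initial value on sub-windows of radius $\gg h$.

On the $C$-orbit up to time $d$, Lemma 2.1(3) gives $|D_C\log\kappa|\ll|\zeta(\tau)|+d\ll|\eta(\tau)|$. By (5), $\widehat F=F+O(|\eta|d)$. So $w=|\eta|$ works.

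**Case 3: $|\eta|<\eta_0$ and $|\zeta|>0.9|\eta|$.** Here the $A$- and $B$-motions can be nearly parallel in the $(\theta,\kappa)$-plane, and we need a finer choice of $F$.

By compactness, as $\eta_0\to0$ the point $(t,\zeta)$ is confined to arbitrarily small neighbourhoods of the arc
$$\Gamma=\{\eta=0,\ |t\zeta|\le1\}=\Big\{t^2=\frac{1+\zeta^2}{3-\zeta^2},\ |\zeta|\le1\Big\}.$$
On $\Gamma$ we have $\partial_t\eta=-(3-\zeta^2)/2\ne0$. So $(\zeta,\eta)$ are smooth coordinates near $\Gamma$. The radius of curvature
$$R=1/\kappa=(1+t^2)^{3/2}-t(1+t^2)\sqrt{1+\zeta^2}$$
extends smoothly to a neighbourhood of $\Gamma$. On $\eta=0$,
$$R=H(\zeta^2),\qquad \partial_tR=-\frac{2\zeta^2\sqrt{1+\zeta^2}}{3-\zeta^2},$$
where
$$H(s)=\frac{4(1-s)}{(3-s)^{3/2}},\qquad H'(s)=-\frac{2(3+s)}{(3-s)^{5/2}}.$$
Also $\partial_t^2R=\sqrt3/2$ at $\zeta=\eta=0$. Let $G$ be the smooth inverse of the restriction of $H$ to a neighbourhood of $[0,1]$. Taylor expansion in $\eta$ gives
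$$\zeta^2-G(R)=\omega\eta+\tfrac12\eta^2+O\big((|\zeta|+|\eta|)\eta^2\big),$$
with a constant independent of $\eta_0$, where
$$0\le\omega=\frac{2\zeta^2\sqrt{(1+\zeta^2)(3-\zeta^2)}}{3+\zeta^2}\le\frac{4\zeta^2}{3+\zeta^2}.$$
Write $o(1)$ for quantities tending to $0$ with $\eta_0$. We have $\omega\le\frac43\zeta^2$, $\omega\le(1+o(1))|\zeta|$ and $|\eta|<|\zeta|/0.9$. Therefore
$$(0.38-o(1))\zeta^2\le G(R)\le(1+o(1))\zeta^2,\qquad |\zeta^2-G(R)|\le(1.56+o(1))|\zeta\eta|.$$

For $s>1/H(0)=3\sqrt3/4$, define $Z(s)=\pm\sqrt{G(1/s)}$, with the sign that $\zeta$ has on the class. Fix $\eta_0$ small enough that the preceding bounds imply
$$0.6|\zeta|\le|Z(\kappa)|\le2|\zeta|,\qquad|\zeta-Z(\kappa)|\le0.99|\eta|.\tag{8}$$
Now put
$$F=F(\theta,\kappa)=\theta+\int_2^\kappa\frac{ds}{sZ(s)}.$$
Writing $Z=Z(\kappa)$, we have
$$D_AF=\lambda\,\frac{Z-\zeta-\eta}{Z},\qquad D_BF=\lambda\,\frac{Z-\zeta+\eta}{Z}.$$
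By (8) these have constant opposite signs and size $\asymp|\eta/\zeta|$. By (7), $\eta$ and $\zeta$ change by at most a factor of $2$ on sub-windows of radius $\gg h$. So we take $w=|\eta/\zeta|$, and it remains to estimate $F$ with error $O(wd)$.

Scale the plane by $\kappa=\kappa(\tau)$, and use the tangent and inward normal at $C$ as axes. Along the ellipse, $d\log\kappa/d\theta=q:=3t^2\zeta$, and $q$ and $dq/d\theta$ are bounded on our arc. So the arc is a graph
$$y=x^2/2+q(\tau)x^3/6+O(x^4),\qquad 0\le x\ll d,$$
with bounded fourth derivative. The curvature of the circle through three of its points is twice their second divided difference, times $1+O(d^2)$. Set
$$\ell=\widehat\kappa\,(|CC'|+|CC''|)/3=O(d).$$
We obtain
$$\log\widehat\kappa=\log\kappa+q\ell+O(d^2),\qquad \arg(C'-C)=\theta+\tfrac12\widehat\kappa|CC'|+O(d^2).\tag{9}$$

By (7), $d\ll\varepsilon|\eta|\ll\varepsilon|\zeta|$. Whenever $\log(s/\kappa)=O(|\zeta|d)$, we have $G(1/s)=Z(\kappa)^2+O(|\zeta|d)$. For small $\varepsilon$ it follows that $Z(s)$ is defined, and
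$$Z(s)=Z(\kappa)+O(d),\qquad |Z(s)|\asymp|\zeta|.\tag{10}$$
By (9), this applies to $s=\widehat\kappa$.

On $\eta=0$ we have $q=Q(\zeta)$, where $Q(z)=3z(1+z^2)/(3-z^2)$. Hence, by (8) and (10),
$$q=Q(\zeta)+O(|\eta|)=Q(Z(\widehat\kappa))+O(|\eta|).$$
Define
$$\log\widetilde\kappa=\log\widehat\kappa-Q(Z(\widehat\kappa))\ell,\qquad\widetilde\theta=\arg(C'-C)-\tfrac12\widehat\kappa|CC'|,\qquad\widehat F=F(\widetilde\theta,\widetilde\kappa).$$
These depend only on $C,C',C''$ and the class. By (9), $\log(\widetilde\kappa/\kappa)=O(|\eta|d)$ and $\widetilde\theta=\theta+O(d^2)$. Applying (10) between $\kappa$ and $\widetilde\kappa$ gives
$$\widehat F-F=O(d^2+|\eta/\zeta|d)=O(wd),$$
since $d\ll|\eta|\ll w$. ∎

## 5. Proof of the upper bound

Take $\varepsilon$ from Proposition 4.1 and $K\ll\log^2n$ from Proposition 3.1. For a slow member put $h=d_C(5)/\varepsilon$. Its *windows* are its $A$- and $B$-windows of radius $h$. By (3), $h\le\min\{1,d_A(K),d_B(K)\}$.

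Of the five nearest members on its $C$-orbit, at least three lie on the same side. After reflecting $P$ if necessary, this is the forward side for at least half of the slow members. Keep only those. The *neighbours* of a kept member are the positions of $C$ in the next three members of its $C$-orbit. They are reached within time $\varepsilon h$.

### Two deletions

A *strand* is a connected component of the intersection of an $A$- or $B$-orbit with a class. Since the classes are semialgebraic, each orbit has $O(1)$ strands. Delete every member having a window that is not contained in a single strand. Such a window contains an endpoint of a strand, so by (W) we delete $O(Kn^2)$ members.

Let $r\ge1$ be an integer. By the polynomial partitioning theorem [3], there is a nonzero polynomial of degree at most $r$ such that each component of the complement of its zero set contains at most $M=O(n/r^2)$ points of $P$. Delete every member for which $C$ and its three neighbours do not lie in a single component.

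An ellipse not contained in the zero set meets it at most $2r$ times, and causes $O(r)$ deletions. At most $r/2$ ellipses lie in the zero set, and each causes at most $n$ deletions. So this step deletes $O(rn^2)$ members.

Fix $C\in P$ and a class $\Omega$. Let $\mathcal S$ be the set of surviving members in $\Omega$ with third vertex $C$. They lie on $O(n)$ strands. We prove
$$|\mathcal S|\ll M^{6/7}(Kn)^{5/7}\log^2n.\tag{11}$$

### Columns and rows

For $\tau\in\mathcal S$, let $U(\tau)$ be the smallest closed interval containing $\theta(\tau)$ and the values $\widehat\theta(C,C')$ at its three neighbours. The function $\theta$ is injective on each strand. By Proposition 4.1(b) and (W), a real number therefore lies in $U(\tau)$ for at most $2K$ members $\tau$ of any one strand.

Let $X$ be the set of all the values used to define these intervals, so that $|X|\le4n^2$. By pigeonholing, a proportion $\gg1/\log n$ of $\mathcal S$ satisfies $m\le|U(\tau)\cap X|<2m$ for one integer $m\ge1$.

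Partition $\mathbb R$ into intervals by cutting just after every $4m$-th element of $X$. Do this in two ways, offset by $2m$ elements. Each selected $U(\tau)$ lies in a single part of at least one of the two partitions. Choose a partition that works for at least half of the selected members, keep those members, and call its parts *columns*. By double counting, each strand has at most $2K\cdot4m/m=8K$ kept members in each column.

Repeat this argument with $F(\tau)$ and the values $\widehat F(C,C',C'')$ at the three pairs of neighbours. Here each pair is ordered by a fixed ordering of $P$, and $F$ is injective on each strand by Proposition 4.1(a). Call the resulting intervals *rows*.

We obtain $N\gg|\mathcal S|/\log^2n$ members. Each belongs to the *cell* of the row-and-column grid containing $(\theta(\tau),F(\tau))$, and:

- the $\widehat\theta$-values of its neighbours lie in its column;
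- the $\widehat F$-values of its pairs of neighbours lie in its row;
- each strand has at most $8K$ of these members in any row or column.

Let $N_{ij}$ be the number of members in column $i$ and row $j$. Put $N_i=\sum_jN_{ij}$ and $W_i=\sum_jN_{ij}^2$. Then
$$N_i\ll Kn,\qquad\sum_iW_i\ll K^2n^2.\tag{12}$$

The first bound is immediate. For the second, fix an $A$-strand and a $B$-strand. By Proposition 4.1(a), $F$ increases with $\theta$ on one and decreases with $\theta$ on the other. Any two cells met by both strands therefore share a row or a column. Hence all such cells lie in a single row or a single column. So at most $(8K)^2$ pairs of members, one from each strand, share a cell. Summing over the $O(n^2)$ pairs of strands proves (12).

### Counting triples of neighbours

All the neighbours lie in the component containing $C$, so there are at most $M$ of them. Let $M_i$ be the number whose $\widehat\theta$-value lies in column $i$. Then $\sum_iM_i\le M$.

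Among these $M_i$ points, let $E_{ij}$ be the number of pairs whose $\widehat F$-value is defined and lies in row $j$. Then $\sum_jE_{ij}\le M_i^2$.

The neighbours of a member in cell $(i,j)$ form a $3$-clique in the graph of these $E_{ij}$ pairs. A graph with $E$ edges has $O(E^{3/2})$ such cliques. By Lemma 2.2, a clique together with $C$ determines $O(1)$ members. Thus $N_{ij}\ll E_{ij}^{3/2}$, and Hölder's inequality gives
$$N_i^4\le\Big(\sum_jN_{ij}^{2/3}\Big)^3\sum_jN_{ij}^2\ll M_i^6W_i.$$
Multiplying by $N_i^3\ll(Kn)^3$ gives $N_i\ll M_i^{6/7}W_i^{1/7}(Kn)^{3/7}$. Summing over $i$, with Hölder's inequality and (12), we get $N\ll M^{6/7}(Kn)^{5/7}$. This proves (11).

Finally, sum (11) over the $n$ choices of $C$ and the finitely many classes. Including the deleted members and using Proposition 3.1,
$$|\mathcal T|\ll n^2\log^2n+n^2r+n^{18/7}r^{-12/7}(\log n)^{24/7}.$$
Taking $r=\lceil n^{4/19}(\log n)^{24/19}\rceil$ proves the upper bound. ∎

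## 6. Proof of the lower bound

The notation of this section is independent of the preceding sections. Let $k=\lfloor\sqrt{\log n}\rfloor$, so that $k!=n^{o(1)}$. Let $L$ be the largest multiple of $k!$ with $10L^{3/2}\le n$. Then $L\asymp n^{2/3}$. The set
$$P=\{(x,2\sqrt L\,y):x,y\in\mathbb Z,\ |x|\le2L,\ 0\le y\le\sqrt L\}$$
has at most $n$ points. We count triangles of perimeter $2L$ in $P$.

Take coprime positive integers $i,j$ with $i+j\le k$. Write $i=du^2$ and $j=ev^2$ with $d,e$ squarefree. Let $h$ be a positive multiple of $duev$ with $h<\sqrt{Lij}/(i+j)$. The numbers
$$p=\frac{Li}{i+j},\quad p'=\frac{Lj}{i+j},\quad q=\frac{h^2(i+j)}i,\quad q'=\frac{h^2(i+j)}j$$
are integers. They satisfy $pq=p'q'=Lh^2$ and $q+q'<L=p+p'$. The triangle with vertices
$$(0,0),\qquad(q-p,\,2\sqrt L\,h),\qquad(p'-q',\,2\sqrt L\,h)$$
is therefore non-degenerate, with sides $p+q$, $p'+q'$ and $L-q-q'$. Its perimeter is $2L$.

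Its translation class determines $h$, $p+q$ and $q-p$, and hence determines $(i,j,h)$. Its horizontal coordinates have absolute value less than $L$, and $h<\sqrt L/2$. So at least $L^{3/2}$ of its translates lie in $P$.

For given $i,j$, the number of choices of $h$ is at least $\sqrt L/((i+j)\sqrt{de})-1$. The denominator is at most $k^2=o(\sqrt L)$. After rescaling, we obtain
$$T(n)\gg L^2\,\Sigma,\qquad \Sigma=\sum_{\substack{i+j\le k\\ \gcd(i,j)=1}}\frac1{(i+j)\sqrt{de}}.$$
It remains to show that $\Sigma\gg(\log k)^3$.

Call $(d,e,u,v)$ *admissible* if $d,e$ are squarefree and $\gcd(du,ev)=1$. We claim that in any product of four sufficiently long dyadic intervals, a proportion $\gg1$ of the quadruples are admissible.

A prime $\ell$ excludes six events: $\ell^2\mid d$, $\ell^2\mid e$, and the four ways of dividing one of $d,u$ and one of $e,v$. The density of the remaining residues modulo $\ell^2$ is positive and at least $1-6/\ell^2$. So the product of these densities is some $\delta>0$. In any dyadic box, the primes $\ell>z$ exclude a proportion at most $\sum_{\ell>z}24/\ell^2$. Fix $z$ so that this is below $\delta/2$. Applying the Chinese remainder theorem to the primes up to $z$ proves the claim.

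Let $m_0$ be a large constant. For integers $m,a,b$ with $16\cdot4^m\le k$ and $m_0\le a,b\le m-m_0$, consider the box
$$d\in[4^{m-a},2\cdot4^{m-a}),\quad u\in[2^a,2^{a+1}),\quad e\in[4^{m-b},2\cdot4^{m-b}),\quad v\in[2^b,2^{b+1}).$$
It contains $\gg2^{4m-a-b}$ admissible quadruples. Each has $i+j\le k$ and contributes $\gg2^{-4m+a+b}$ to $\Sigma$. The boxes are disjoint, and there are $\gg(\log k)^3$ of them. Thus $\Sigma\gg(\log k)^3$, and $T(n)\gg n^{4/3}(\log\log n)^3$. ∎
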